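\documentclass[11pt,a4paper]{amsart}

\usepackage{times}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Diam}{Diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\GTB}{GTB}

\begin{document}
\title{A short proof of isometric rigidity for compact Wasserstein spaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
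\subjclass[2010]{53C23, 53C21}
\keywords{Wasserstein distance, isometry group}

\begin{abstract}
Santos-Rodr\'iguez showed that isometries of the Wasserstein space $\Prob_p(X)$,
$p\in(1,\infty)$, preserve Dirac deltas for a large class of compact metric measure
spaces $X$. He also showed that they are all induced by isometries of $X$ when $X$ is a
closed positively curved manifold and $p=2$, or when $X$ is a compact rank one symmetric
space. We give short proofs of these three theorems. The first is derived from a
convexity inequality. The other two follow from a single argument in one tangent space,
which for $p\neq2$ applies to every closed Riemannian manifold.
\end{abstract}

\maketitle

\section{Introduction and statement of results.}

Let $X$ be a compact metric space, let $p\in(1,\infty)$, and let $(\Prob_p(X),\W_p)$ be
its Wasserstein space. Each isometry $g$ of $X$ acts isometrically on $\Prob_p(X)$ by the
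pushforward $g_\#$, and $X$ is called \emph{isometrically rigid} if $\Prob_p(X)$ has no
other isometries. The purpose of this paper is to simplify the proofs of the three main
theorems of Santos-Rodr\'iguez \cite{SR} on this property.

A necessary condition for rigidity is that isometries preserve the set $\Delta_1(X)$ of
Dirac deltas. The first theorem of \cite{SR} establishes this under the standing
assumptions of that paper, whose terms are recalled in Section \ref{sec.prelim}:
\begin{itemize}
\item[(H)] $(X,d,\m)$ is a compact, geodesic, non-branching metric measure space with
good transport behaviour $\GTB_p$, and $\m$ is qualitatively non-degenerate.
\end{itemize}

\begin{thmx}\label{thm.A}
Let $p\in(1,\infty)$. Suppose that each of $X$ and $Y$ satisfies {\rm(H)} or is a closed
Riemannian manifold. Then every isometry $\Phi:\Prob_p(X)\to\Prob_p(Y)$ maps $\Delta_1(X)$
onto $\Delta_1(Y)$. In particular $X$ and $Y$ are isometric.
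\end{thmx}

The condition is not sufficient in general. Kloeckner \cite{Klo}, who began the subject,
found non-trivial isometries of $\Prob_2(\R^n)$ that fix every Dirac delta. Bertrand and
Kloeckner \cite{BK} then showed that these disappear in negative curvature. For closed
manifolds we prove the following.

\begin{thmx}\label{thm.B}
Let $M$ be a closed Riemannian manifold and $p\in(1,\infty)$. If $p=2$, assume that there
is a point of $M$ at which all sectional curvatures are positive. Then every isometry of
$\Prob_p(M)$ is of the form $g_\#$ for an isometry $g$ of $M$.
\end{thmx}

Compact rank one symmetric spaces (CROSSes) are positively curved, the condition being
vacuous for the circle. So we obtain the other two theorems of \cite{SR} together, the
one on positive curvature being stated there for $p=2$ only.

\begin{corx}\label{cor.C}
Closed Riemannian manifolds of positive sectional curvature, and in particular CROSSes,
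are isometrically rigid for every $p\in(1,\infty)$.
\end{corx}

In \cite{SR}, the proof of Theorem \ref{thm.A} interpolates absolutely continuous
measures and builds an increasing sequence of geodesic convex hulls. Positive curvature
is then treated by induction on the number of atoms, and CROSSes by a separate induction
on the dimension, through their cut loci. Two later works are close to ours. Geh\'er,
Titkos and Virosztek \cite{GTVtori} gave a direct proof for round spheres and standard
flat tori, which includes $p=1$ and relies on their explicit distance functions. Lenze
\cite{Len} settled the case $p=2$ for all complete manifolds: rigidity holds exactly when
there is no Euclidean factor. His proof identifies Otto's tangent spaces metrically,
shows that the orbifolds $M^k/S_k\subset\Prob_2(M)$ are preserved, lifts their isometries
to $M^k$, and applies the uniqueness of the de Rham decomposition. Thus Theorem
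\ref{thm.B} is known for $p=2$; for $p\ne2$ it appears to be new in this generality.

Our proofs use none of these results. From the theory of optimal transport they need
only the monotonicity of optimal plans and the description of Wasserstein geodesics. For
Theorem \ref{thm.A} we average finitely many measures $\Phi^{-1}(\delta_y)$ and apply
$\Phi$. By convexity, the product of the resulting measure with any $\Phi(\delta_x)$ is an
optimal plan, and for a suitable average this forces $\Phi(\delta_x)$ to be a Dirac delta.
For Theorem \ref{thm.B} we let the isometry act on the measures on one tangent space
$T_xM$. There it preserves the property of being supported on a given line, hence on a
given segment, hence on a given half-space, and so it is the identity.

Several ingredients come from earlier work. Linear convexity of $\W_p^p$ and finiteness
of the Hausdorff dimension are used, in a different way, in \cite{SR}. Dilations, optimal
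product plans and the recovery of a measure from its one-dimensional projections appear
in \cite{Klo}. The idea that a curvature sign confines measures to geodesics is from
\cite{BK,SR}. Extracting information by differentiating the distance to Dirac deltas is
the method of \cite{GTVhil,GTVtori,BSTV}. The description of the directions at $\delta_x$
by measures on $T_xM$ is the simplest case of \cite{Gig}; we prove what we need of it.

Section \ref{sec.prelim} collects the background. Theorem \ref{thm.A} is proved in
Section \ref{sec.deltas} and Theorem \ref{thm.B} in Section \ref{sec.rigidity}.

\section{Preliminaries.}\label{sec.prelim}

Throughout, $p\in(1,\infty)$, isometries are bijective, manifolds are smooth and
connected, and reference measures $\m$ are finite and non-zero.

\subsection{Optimal transport.}

A \emph{plan} between Borel probability measures $\mu,\nu$ on a compact metric space $X$
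is a probability measure $\pi$ on $X\times X$ with marginals $\mu$ and $\nu$. The least
value of the cost $\int d^p\,d\pi$ is $\W_p^p(\mu,\nu)$, and the plans attaining it are
\emph{optimal}. Any two points $(x,y),(x',y')$ in the support of an optimal plan satisfy
\cite[Theorem 5.10]{Vil}
\begin{equation}\label{eq.monotone}
d^p(x,y)+d^p(x',y')\le d^p(x,y')+d^p(x',y).
\end{equation}
Averaging plans shows that $\mu\mapsto\W_p^p(\mu,\nu)$ is convex for the linear structure
of measures. When $\nu$ is a Dirac delta it is affine, because
\begin{equation}\label{eq.affine}
\W_p^p(\mu,\delta_x)=\int d^p(z,x)\,d\mu(z).
\end{equation}
We will also use that a continuous surjection of compact metric spaces induces, by
pushforward, a surjection on probability measures.

\subsection{Wasserstein space.}

Geodesics are minimizing, of constant speed, and defined on $[0,1]$ unless stated
otherwise. They form the space $\Geo(X)$, with evaluation maps $e_t(\gamma)=\gamma_t$. A
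geodesic space is \emph{non-branching} if, for each $t\in(0,1)$, a geodesic $\gamma$ is
determined by $(\gamma_0,\gamma_t)$. Complete Riemannian manifolds have this property.

\begin{thm}[{\cite[Corollary 7.22]{Vil}}]\label{thm.geodesics}
Let $X$ be a complete, locally compact geodesic space. The geodesics of $\Prob_p(X)$ are
exactly the curves $t\mapsto(e_t)_\#\Pi$, where $\Pi$ is a probability measure on
$\Geo(X)$ such that $(e_0,e_1)_\#\Pi$ is an optimal plan between measures in $\Prob_p(X)$.
\end{thm}

\begin{defi}[\cite{GKMS,Kell}]
Let $(X,d,\m)$ be compact and geodesic. It has $\GTB_p$ if every optimal plan whose first
marginal is absolutely continuous with respect to $\m$ is concentrated on the graph of a
map. The measure $\m$ is \emph{qualitatively non-degenerate} if there is
$f:(0,1)\to(0,\infty)$ with $\limsup_{t\to0}f(t)>1/2$ such that
\[
\m\big(\{\gamma_t \mid \gamma\in\Geo(X),\ \gamma_0\in A,\ \gamma_1=x\}\big)\ge f(t)\,\m(A)
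\]
for all Borel sets $A$, all $x\in X$ and all $t\in(0,1)$.
\end{defi}

These two conditions enter only through the following known consequences (compare
\cite{GKMS,Kell,SR}). For manifolds they are classical, the second because cut loci have
zero volume, so the proof is not needed for Theorem \ref{thm.B}.

\begin{lem}\label{lem.measure}
Let $(X,d,\m)$ satisfy {\rm(H)}, or be a closed Riemannian manifold with its volume. Then:
\begin{enumerate}
\item $\m$ has full support and $X$ has finite Hausdorff dimension;
\item for each $z\in X$, $\m$-almost every $x$ is joined to $z$ by only one geodesic.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (H), and let $c=f(1/2)$ and $D=\Diam X$.

(1) Closed balls satisfy $\m(B_x(r))\ge c\,\m(B_x(2r))$, so
$\m(B_x(2^{-j}D))\ge c^j\m(X)>0$. A maximal disjoint family of balls of radius $2^{-j}D$
therefore has at most $c^{-j}$ members, and the doubled balls cover $X$. Hence
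$\dim_HX\le\log_2(1/c)$.

(2) Let $T_\epsilon$ be the compact set of triples $(x,y,y')$ such that $y$ and $y'$ are
midpoints of $x$ and $z$ with $d(y,y')\ge\epsilon$. If (2) fails then, by non-branching,
for some $\epsilon>0$ the projection $A$ of $T_\epsilon$ to the first factor has positive
measure. Lift $\mu=\m|_A/\m(A)$ to a probability measure on $T_\epsilon$. Let $\pi$ be the
average of the laws of $(x,y)$ and $(x,y')$, and let $\nu$ be its second marginal. With
$L=\W_p(\mu,\delta_z)$, the cost of $\pi$ is $(L/2)^p$ and $\W_p(\nu,\delta_z)=L/2$. So
$\pi$ is optimal by the triangle inequality. Now $\GTB_p$ gives $y=y'$ almost surely, a
contradiction.
\end{proof}

\section{Wasserstein isometries and Dirac deltas.}\label{sec.deltas}

Let $\Phi:\Prob_p(X)\to\Prob_p(Y)$ be as in Theorem \ref{thm.A}. A space and its
Wasserstein space have equal diameters, so $X$ and $Y$ have the same diameter $D$, which
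we may assume positive. Given $y_1,\dots,y_k\in Y$, put
\begin{equation}\label{eq.average}
\mu=\frac1k\sum_{i=1}^k\Phi^{-1}(\delta_{y_i}),\qquad \nu=\Phi(\mu).
\end{equation}
The proof rests on the next proposition.

\begin{prop}\label{prop.product}
For every $x\in X$ the product plan $\nu\otimes\Phi(\delta_x)$ is optimal.
\end{prop}

\begin{proof}
For every $y\in Y$, convexity in $\Prob_p(X)$ gives
\[
\int d^p(z,y)\,d\nu(z)=\W_p^p\big(\mu,\Phi^{-1}(\delta_y)\big)
\le\frac1k\sum_i\W_p^p\big(\Phi^{-1}(\delta_{y_i}),\Phi^{-1}(\delta_y)\big)
=\frac1k\sum_i d^p(y_i,y).
\]
Integrate in $y$ against $\kappa=\Phi(\delta_x)$ and use \eqref{eq.affine}:
\begin{align*}
\int d^p\,d(\nu\otimes\kappa)\le\frac1k\sum_i\W_p^p(\delta_{y_i},\kappa)
&=\frac1k\sum_i\W_p^p\big(\Phi^{-1}(\delta_{y_i}),\delta_x\big)\\
&=\W_p^p(\mu,\delta_x)=\W_p^p(\nu,\kappa).\qedhere
\end{align*}
\end{proof}

This says nothing if $\nu$ is a Dirac delta, but that case can be avoided.

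\begin{lem}\label{lem.notdirac}
For some $k$ and some $y_1,\dots,y_k\in Y$, the measure $\nu$ in \eqref{eq.average} is not
a Dirac delta.
\end{lem}

\begin{proof}
Take a unit speed geodesic $\gamma:[0,D]\to Y$ and let
$\mu_s=\Phi^{-1}(\delta_{\gamma_s})$. The plan $\mu_0\otimes\mu_D$ has cost at least $D^p$,
so $d=D$ on $\supp\mu_0\times\supp\mu_D$. The $1$-Lipschitz function
$h=d(\cdot,\supp\mu_0)$ thus satisfies $h_\#\mu_0=\delta_0$ and $h_\#\mu_D=\delta_D$. Hence
the $1$-Lipschitz curve $s\mapsto h_\#\mu_s$ is a geodesic of $\Prob_p([0,D])$, and
$h_\#\mu_s=\delta_s$ by Theorem \ref{thm.geodesics}.

If the lemma were false, every average $\frac1k\sum_i\mu_{s_i}$ would be of the form
$\Phi^{-1}(\delta_y)$. The image of $Y$ under the $1$-Lipschitz map
$y\mapsto h_\#\Phi^{-1}(\delta_y)$ would then contain all the measures
$\frac1k\sum_i\delta_{s_i}$ with $0\le s_1\le\dots\le s_k\le D$. These form a
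$k$-dimensional simplex with distance $(\frac1k\sum_i|s_i-s_i'|^p)^{1/p}$, which is
impossible for $k>\dim_HY$.
\end{proof}

\begin{lem}\label{lem.twogeodesics}
If $\nu,\kappa\in\Prob_p(Y)$ are not Dirac deltas and $\nu\otimes\kappa$ is optimal, then
$\nu$ and $\kappa$ are joined by more than one geodesic.
\end{lem}

\begin{proof}
Let $G$ be the compact set of geodesics from $\supp\nu$ to $\supp\kappa$. The usual
no-crossing argument shows that $e_{1/2}$ is injective on $G$. Indeed, if
$\gamma,\eta\in G$ have lengths $a,b$ and the same midpoint, then \eqref{eq.monotone} gives
\[
a^p+b^p\le d^p(\gamma_0,\eta_1)+d^p(\eta_0,\gamma_1)\le2\Big(\frac{a+b}2\Big)^p.
\]
By strict convexity $a=b=d(\gamma_0,\eta_1)$. So the first half of $\gamma$ followed by the
second half of $\eta$ is a geodesic, and by non-branching it equals both $\gamma$ and $\eta$.

As neither measure is a Dirac delta, there are non-zero $\varphi\in L^\infty(\nu)$ and
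$\psi\in L^\infty(\kappa)$ of mean zero and bounded by $1$. The measures
$(1\pm\varphi\otimes\psi)\,\nu\otimes\kappa$ are distinct plans between $\nu$ and $\kappa$,
and both are optimal because their average is. Lift them to measures $\Pi^+\ne\Pi^-$ on
$G$. The geodesics $t\mapsto(e_t)_\#\Pi^\pm$ then differ at $t=1/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Choose $\mu$ and $\nu$ as in Lemma \ref{lem.notdirac}. The pairs of points of $X$ joined by
more than one geodesic form a $\sigma$-compact set. By Lemma \ref{lem.measure} and Fubini's
theorem, $\m$-almost every $x$ is joined to $\mu$-almost every point by only one geodesic.
For such $x$, Theorem \ref{thm.geodesics} shows that there is only one geodesic from $\mu$
to $\delta_x$, and so only one from $\nu$ to $\Phi(\delta_x)$. By Proposition
\ref{prop.product} and Lemma \ref{lem.twogeodesics}, $\Phi(\delta_x)$ is a Dirac delta.

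These points $x$ are dense and $\Delta_1(Y)$ is closed, so
$\Phi(\Delta_1(X))\subset\Delta_1(Y)$. The same applies to $\Phi^{-1}$. Finally, the
formula $\Phi(\delta_x)=\delta_{g(x)}$ defines an isometry $g:X\to Y$.
\end{proof}

\section{Isometric rigidity.}\label{sec.rigidity}

Let $M$ be as in Theorem \ref{thm.B}, of dimension $n\ge1$, and let $\Phi$ be an isometry
of $\Prob_p(M)$. By Theorem \ref{thm.A}, after composing with some $g_\#$ we may assume that
$\Phi$ fixes every Dirac delta. We must show that $\Phi$ is the identity.

\subsection{Passing to a tangent space.}

Fix $x\in M$; if $p=2$, take a point where the sectional curvatures are positive. Write
$E=T_xM$ and $\exp=\exp_x$, and let
\[
\Sigma=\{v\in E \mid d(x,\exp v)=|v|\}.
\]
This is a neighbourhood of $0$, star-shaped about $0$, with $\exp(\Sigma)=M$. It is compact
because $M$ is. For closed $K\subset E$ let $\Prob_c(K)$ be the set of compactly supported
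probability measures on $K$, with the distance $\W_p$ of the Euclidean space $E$. We write
$s\cdot\alpha$ for the pushforward of $\alpha$ under $v\mapsto sv$, and
$\alpha_t=\exp_\#(t\cdot\alpha)$.

\begin{prop}\label{prop.tangent}
There is an isometry $\Psi$ of $\Prob_c(E)$ such that:
\begin{enumerate}
\item $\Psi$ maps $\Prob_c(\Sigma)$ onto itself, and $\Phi(\alpha_t)=(\Psi\alpha)_t$
whenever $t>0$ and $t\cdot\alpha\in\Prob_c(\Sigma)$;
\item $\Psi$ fixes every Dirac delta, and commutes with the pushforward under every map
$v\mapsto sv+w$ with $s>0$ and $w\in E$.
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem \ref{thm.geodesics}, the geodesics starting at $\delta_x$ are the curves
$(\alpha_t)_{t\in[0,1]}$ with $\alpha\in\Prob_c(\Sigma)$. The curve determines $\alpha$,
since $v\mapsto\exp(tv)$ is injective on $\Sigma$ for $0<t<1$. As $\Phi$ permutes these
geodesics, the formula $\Phi(\alpha_t)=(\Psi\alpha)_t$ defines a bijection $\Psi$ of
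$\Prob_c(\Sigma)$ that fixes the Dirac deltas. As $t\to0$, the metrics
$d(\exp tv,\exp tw)/t$ on $\Sigma$ converge uniformly to $|v-w|$. Hence
\[
\W_p(\alpha,\beta)=\lim_{t\to0}\W_p(\alpha_t,\beta_t)/t,
\]
and $\Psi$ is an isometry.

From $(s\cdot\alpha)_t=\alpha_{st}$ we get $\Psi(s\cdot\alpha)=s\cdot\Psi\alpha$ for
$0<s\le1$. So $\Psi$ extends to an isometry of $\Prob_c(E)$ satisfying (1): set
$\Psi\alpha=s^{-1}\cdot\Psi(s\cdot\alpha)$ for any small $s>0$.

The only geodesic from $\delta_w$ to $\alpha\in\Prob_c(E)$ consists of the pushforwards of
$\alpha$ under the dilations $v\mapsto w+s(v-w)$, $s\in[0,1]$. Since $\Psi$ fixes
$\delta_w$, it commutes with these pushforwards. The dilations with $w\in E$ and $0<s<1$
generate the group of maps in (2).
\end{proof}

\subsection{Lines, segments and half-spaces.}

Call a closed set $K\subset E$ \emph{invariant} if $\Psi(\Prob_c(K))=\Prob_c(K)$. Call a
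continuous function $f:E\to\R$ \emph{invariant} if
$\int f\,d(\Psi\alpha)=\int f\,d\alpha$ for all $\alpha\in\Prob_c(E)$.

By Proposition \ref{prop.tangent}, points and $\Sigma$ are invariant, as are translates and
intersections of invariant sets. The invariant functions form a vector space that contains
the constants and is closed under locally uniform limits. We pass between sets and
functions by two rules.

\begin{Obs}\label{obs.rules}
\leavevmode
\begin{enumerate}
\item The zero set of a non-negative invariant function is invariant.
\item If $K\neq\emptyset$ is convex and invariant, then $\dist(\cdot,K)^p$ is invariant. In
particular $v\mapsto|v-w|^p$ is invariant for every $w\in E$.
\end{enumerate}
\end{Obs}

\begin{proof}
For $f\ge0$, a measure $\alpha$ is supported in $\{f=0\}$ exactly when
$\int f\,d\alpha=0$. This gives (1). For (2), note that
$\int\dist(v,K)^p\,d\alpha(v)=\min_{\beta\in\Prob_c(K)}\W_p^p(\alpha,\beta)$, the minimum
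being attained at the image of $\alpha$ under the nearest point projection.
\end{proof}

The next lemma is the only place where the hypothesis on $p$ or on the curvature is used.

\begin{lem}\label{lem.lines}
For every unit vector $u\in E$ the line $\R u$ is invariant.
\end{lem}

\begin{proof}
It suffices to find an invariant function $q\ge0$ with zero set $\R u$.

\emph{Case $p\ne2$.} For $t>0$ the function
\[
t^p|v-u/t|^p=1-pt\langle u,v\rangle
+\frac{pt^2}2\big(|v|^2+(p-2)\langle u,v\rangle^2\big)+O(t^3)
\]
of $v$ is invariant, and the remainder is locally uniform in $v$. So the coefficients of
$t$ and $t^2$ are invariant, for every unit vector $u$. Summing the latter over an
orthonormal basis shows that $(n+p-2)|v|^2$ is invariant. Since $n+p-2>0$ and $p\ne2$, both
$|v|^2$ and $\langle u,v\rangle^2$ are invariant. Take $q(v)=|v|^2-\langle u,v\rangle^2$.

\emph{Case $p=2$.} Take $q(v)=\langle R(u,v)v,u\rangle$, where $R$ is the curvature tensor
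at $x$. It vanishes on $\R u$ and is positive elsewhere. We use the classical Taylor
expansion (see for instance \cite{Mey})
\[
d^2(\exp tu,\exp tv)=t^2|u-v|^2-\frac{t^4}3\,q(v)+O(t^5),
\]
which is locally uniform in $v$ because $d^2$ is smooth near $(x,x)$. Let
$\alpha\in\Prob_c(E)$. For small $t>0$, the measures $\alpha_t$ and
$(\Psi\alpha)_t=\Phi(\alpha_t)$ are equidistant from $\delta_{\exp tu}$. By
\eqref{eq.affine}, the left-hand side has the same integral in $v$ against $\alpha$ and
$\Psi\alpha$. Comparing the coefficients of $t^4$ shows that $q$ is invariant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.B}]
Let $u\in E$ be a unit vector and $c\in\R$. By Lemma \ref{lem.lines}, $\Sigma\cap\R u$ is an
invariant segment, of some length $\ell\in(0,\infty)$. Its translate
$J=\{ru\mid c-\ell\le r\le c\}$ is invariant too, and so is the non-negative function
\[
v\mapsto|v-cu|^p-\dist(v,J)^p.
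\]
The zero set of this function is the half-space $H=\{v\mid\langle u,v\rangle\ge c\}$. Thus
$H$ is invariant, and therefore so is $\dist(v,H)^p=(c-\langle u,v\rangle)_+^p$. For $s>0$,
\[
\int_\R(c-\langle u,v\rangle)_+^p\,e^{-sc}\,dc
=\frac{\Gamma(p+1)}{s^{p+1}}\,e^{-s\langle u,v\rangle}.
\]
By Tonelli's theorem all the functions $v\mapsto e^{\langle w,v\rangle}$, $w\in E$, are
invariant. By the Stone--Weierstrass theorem their integrals determine a compactly supported
measure, so $\Psi$ is the identity.

Every measure in $\Prob_p(M)$ is of the form $\alpha_1=\exp_\#\alpha$ with
$\alpha\in\Prob_c(\Sigma)$, and $\Phi(\alpha_1)=(\Psi\alpha)_1=\alpha_1$.
\end{proof}

\begin{rem}
At the price of quoting Kloeckner's classification, the curvature hypothesis can be removed,
which recovers the compact case of Lenze's rigidity theorem \cite{Len}. Let $p=2$ and
$n\ge2$. Proposition \ref{prop.tangent} holds at any point $x$, and $\Psi$ extends by density
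to $\Prob_2(E)$. By \cite[Theorem 1.2 and Proposition 6.1]{Klo}, an isometry of $\Prob_2(E)$
fixing all Dirac deltas rotates every measure about its barycentre by one and the same
$Q\in O(n)$. Apply this to $(1-\epsilon)\delta_a+\epsilon\delta_b$ with $a,b\in\Sigma$ and
let $\epsilon\to0$. We find that $v\mapsto a+Q(v-a)$ maps $\Sigma$ into itself. This map
preserves volume, so it fixes the centroid $z$ of $\Sigma$. Thus $Q(z-a)=z-a$ for all
$a\in\Sigma$, and $Q$ is the identity. Hence every closed Riemannian manifold is
isometrically rigid for every $p\in(1,\infty)$.
\end{rem}

\end{document}
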